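\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZP}{\mathcal P}
\newcommand{\ZI}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\title[The rearranged trigonometric system]{A short proof of the logarithmic lower bound for the rearranged trigonometric system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05, 42C20}
\keywords{Trigonometric series, rearrangements, Weyl multipliers, Menshov--Rademacher theorem}

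\begin{document}

\begin{abstract}
Karagulyan proved that the first $N$ exponentials can be permuted so that the majorant of the partial sums has norm of order $\log N$ on $L^2$. We give a one-page proof, with an explicit permutation and an explicit test polynomial. It uses only the sum of a geometric progression and Parseval's identity. The same example leads to short proofs of his results on Weyl multipliers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi=\{\phi_k\}$ be an orthonormal system in $L^2(0,1)$. An increasing sequence of positive numbers $w(k)$ is a \emph{Weyl multiplier} for $\Phi$ if the condition
\begin{equation}\label{weyl}
\sum_{k=1}^\infty |c_k|^2w(k)<\infty
\end{equation}
forces $\sum c_k\phi_k$ to converge almost everywhere. There are two ways to allow for a change of order.

\begin{definition}
The sequence $w$ is an \emph{RC-multiplier} for $\Phi$ if it is a Weyl multiplier for each rearrangement of $\Phi$. It is a \emph{UC-multiplier} if \eqref{weyl} forces each rearrangement of the series $\sum c_k\phi_k$ to converge almost everywhere.
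\end{definition}

Every orthonormal system has the RC-multiplier $\log^2 k$, because of the following inequality.

\begin{OldTheorem}[Menshov \cite{Men}, Rademacher \cite{Rad}]\label{MR}
If $\phi_1,\dots,\phi_N$ are orthonormal, then
\[
\Big\|\max_{1\le m\le N}\Big|\sum_{k=1}^m c_k\phi_k\Big|\Big\|_2\le(1+\log_2N)\Big(\sum_{k=1}^N|c_k|^2\Big)^{1/2}.
\]
\end{OldTheorem}

Menshov showed by a specially built system that the order $\log N$ cannot be lowered. For the trigonometric system, Kolmogorov announced (see \cite{KM}) that an $L^2$ Fourier series may diverge almost everywhere after a rearrangement, and Zahorski \cite{Zah} supplied an argument. Ul'yanov \cite{Uly} asked for a description of the RC- and UC-multipliers of this system. The lower bounds obtained afterwards by M\'oricz, Nakata, Galstyan and others are surveyed in \cite{Kar}, where Karagulyan proved that Theorem \ref{MR} is sharp already for a permutation of the exponentials.

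To state his theorem, put $\ZT=\ZR/\ZZ$ and $e(x)=e^{2\pi ix}$. Let $\ZP_N$ be the linear span of $e(x),\dots,e(Nx)$ and let $\Sigma_N$ be the set of permutations of $\{1,\dots,N\}$. For $\sigma\in\Sigma_N$ and $f\in L^2(\ZT)$ define
\[
T_{\sigma,N}f(x)=\max_{1\le m\le N}\Big|\sum_{k=1}^m\hat f(\sigma(k))\,e(\sigma(k)x)\Big|.
\]
The constants implied by $\lesssim$, $\sim$ and $O(1)$ are absolute.

\begin{theorem}[Karagulyan \cite{Kar}, see also \cite{KarNote}]\label{T}
Each integer $N\ge2$ admits a permutation $\sigma\in\Sigma_N$ with
\[
\|T_{\sigma,N}\|_{L^2\to L^2}\sim\log N .
\]
\end{theorem}

The proof in \cite{Kar} starts from Demeter's lower bound \cite{Dem} for the maximal directional Hilbert transform in the plane. Demeter's function is smoothed, cut into frequency sectors, localized and periodized. The resulting double polynomials are then carried to the circle through discrete trigonometric systems and Fej\'er means.

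Our proof, in Sections \ref{S2} and \ref{S3}, takes place on the circle and needs none of these steps. We give the frequencies $aM+b$, $0\le b<a$, the coefficient $1/a$ and list them in increasing order of $b/a$. Every partial sum is then a sum of geometric progressions, one for each $a$. At a suitable place in the list, the final terms of all these progressions point in almost the same direction. This gives the lower bound $\frac{1}{24\pi}\log N-O(1)$.

The other results of \cite{Kar} follow from the same example. Their proofs are included, but Theorem \ref{T} does not depend on them.

\begin{corollary}\label{C0}
There is an absolute constant $c>0$ such that for each $N\ge2$ some $\sigma\in\Sigma_N$ and some $P\in\ZP_N$ with $\|P\|_2=1$ satisfy
\[
\big|\{x\in\ZT:\ T_{\sigma,N}P(x)\ge c\sqrt{\log N}\}\big|\ge c .
\]
In particular, $\|T_{\sigma,N}\|_{L^2\to L^{2,\infty}}\gtrsim\sqrt{\log N}$.
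\end{corollary}

\begin{corollary}\label{C1}
Let $w$ be positive and increasing, with $w(k)=o(\log k)$. Then $\sum c_ke(\sigma(k)x)$ diverges almost everywhere for some permutation $\sigma$ of the positive integers and some coefficients obeying \eqref{weyl}. Thus $w$ is not an RC-multiplier for the trigonometric system.
\end{corollary}

\begin{corollary}\label{C2}
Let $w$ be positive and increasing, with $\sum 1/(kw(k))=\infty$. Then some series $\sum c_ke(kx)$ obeying \eqref{weyl} has a rearrangement that diverges almost everywhere. Thus $w$ is not a UC-multiplier for the trigonometric system.
\end{corollary}

\begin{remark}
The geometry behind the example is due to Demeter and Karagulyan. The coefficient $1/a$ at the lattice point $(a,b)$ imitates the Fourier transform of Demeter's function, a truncation of $\|x\|^{-1}$. Ordering by $b/a$ corresponds to the sector decomposition of \cite{Kar}. What is added here is that, after the familiar substitution $(a,b)\mapsto aM+b$, the sector sums can be evaluated directly. No estimate in the plane and no transference theorem, such as those of \cite{Kar,Kar26}, is then required.
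\end{remark}

\begin{remark}
Lewko \cite[Section 4.1]{Lew} recently proved the Walsh analogue of Theorem \ref{T}, by a construction on $(\ZZ/4\ZZ)^{2r}$ followed by a passage to Walsh functions. His example shares a mechanism with ours: one factor $\sqrt{\log N}$ is gained on a set of fixed measure, and another by summing over smaller and smaller sets. For the sharp trigonometric bound he refers to \cite{Kar}.
\end{remark}

\section{The main lemma}\label{S2}

Fix integers $n\ge2$ and $N\ge7n^6$, and put
\[
M=6n^3,\qquad A=\{n^2+1,\dots,n^3\},\qquad H=\sum_{a\in A}\frac1a=\log n+O(1).
\]
To each $a\in A$ attach a block of $a$ frequencies and an interval:
\[
B_a=\{k\in\ZZ:\ aM\le k<a(M+1)\},\qquad I_a=\Big[\frac a{M+1},\frac aM\Big).
\]
Since $a(M+1)\le(a+1)M$, the blocks are pairwise disjoint, and so are the intervals. All the blocks lie in $[1,N]$. Define
\[
f(x)=\sum_{a\in A}\frac1a\sum_{k\in B_a}e(kx),\qquad
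h(x)=\sum_{a\in A}\frac{e(aMx)}a,\qquad E=\bigcup_{a\in A}I_a .
\]
Parseval's identity gives
\begin{equation}\label{norms}
\|f\|_2^2=H,\qquad \|h\|_2^2=\sum_{a\in A}\frac1{a^2}<\frac1{n^2},
\end{equation}
while the definition of the intervals gives
\begin{equation}\label{set}
E\subset\Big(\frac1{6n},\frac16\Big),\qquad
\int_E\frac{dx}{x^2}=\sum_{a\in A}\Big(\frac{M+1}a-\frac Ma\Big)=H .
\end{equation}

Assign to each $k\in B_a$ the number $k/a$. Let $\sigma\in\Sigma_N$ list the members of all the blocks in increasing order of this number, with ties broken arbitrarily, and then the remaining integers of $[1,N]$.

\begin{lemma}\label{main}
For every $x\in E$,
\begin{equation}\label{point}
2\pi x\,T_{\sigma,N}f(x)\ge\frac H2-|h(x)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in I_j$ and put $s=j/x$, so that $M<s\le M+1$. The frequencies with $k/a<s$ come first in the list. Hence
\[
S=\sum_{a\in A}\frac1a\sum_{aM\le k<as}e(kx)
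\]
is one of the partial sums in the definition of $T_{\sigma,N}f(x)$. Summing the geometric progressions, we get
\begin{equation}\label{geom}
(e(x)-1)S=\sum_{a\in A}\frac{e(\lceil as\rceil x)}a-h(x).
\end{equation}
The number $asx=aj$ is an integer, and $\lceil as\rceil x$ exceeds it by less than $x<1/6$. Therefore $\Re e(\lceil as\rceil x)\ge\cos(\pi/3)=1/2$ for every $a$, and the right side of \eqref{geom} has real part at least $H/2-|h(x)|$. The left side has modulus at most $2\pi x|S|$.
\end{proof}

\section{Proof of the main theorem and Corollary \ref{C0}}\label{S3}

For every $\sigma$, the operator $T_{\sigma,N}$ sends $e(x)$ to the constant $1$. This settles both lower bounds for bounded $N$. So we take $N$ large and apply Section \ref{S2} with $n=\lfloor(N/7)^{1/6}\rfloor$. Then $H=\frac16\log N+O(1)$.

\begin{proof}[Proof of Theorem \ref{T}]
Divide \eqref{point} by $x$. As $1/x<6n$ on $E$, we have
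\[
\frac H{2x}\le2\pi\,T_{\sigma,N}f(x)+6n|h(x)|,\qquad x\in E .
\]
Taking norms in $L^2(E)$ and using \eqref{norms} and \eqref{set}, we obtain
\[
\tfrac12H^{3/2}\le2\pi\|T_{\sigma,N}f\|_2+6 .
\]
Since $\|f\|_2=H^{1/2}$, it follows that
\[
\|T_{\sigma,N}\|_{L^2\to L^2}\ge\frac H{4\pi}-\frac3{\pi\sqrt H}=\frac{\log N}{24\pi}-O(1).
\]
The upper bound is Theorem \ref{MR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C0}]
We have $|E|=\sum_{a\in A}a/(M(M+1))\gtrsim1$. By \eqref{norms}, the set where $|h|>H/4$ has measure at most $16/(nH)^2$, which is below $|E|/2$ for large $N$. On the rest of $E$, inequality \eqref{point} and $x<1/6$ give $T_{\sigma,N}f\ge3H/(4\pi)$. Take $P=f/\sqrt H$.
\end{proof}

\section{Proof of Corollary \ref{C1}}\label{S4}

An \emph{ordered polynomial} is a trigonometric polynomial $Q$ together with an ordering of its terms. We write $Q^*(x)$ for the largest real part of a partial sum of $Q$ at $x$. The empty sum is allowed, so $Q^*\ge0$. The next lemma plays the role of the localization lemma in \cite[Section 10]{Kar}.

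\begin{lemma}\label{local}
Let $L\ge4$ be an integer, and let $\Delta_j\subset\ZT$, $1\le j\le L$, be the half-open interval of length $1/L$ centered at $j/L$. There are ordered polynomials $Q_1,\dots,Q_L$ with pairwise disjoint spectra in $(L,L^4]$, and a measurable set $F$, such that
\[
\Big\|\sum_{j=1}^L|Q_j|\Big\|_2\lesssim\frac1{\sqrt{\log L}},\qquad
|F\cap\Delta_j|\ge\delta|\Delta_j|,\qquad Q_j^*\ge1\ \text{ on }F\cap\Delta_j .
\]
Here $\delta>0$ is an absolute constant.
\end{lemma}

\begin{proof}
After scaling, Corollary \ref{C0} provides $\sigma\in\Sigma_L$ and $P\in\ZP_L$ such that $\|P\|_2\lesssim(\log L)^{-1/2}$ and $T_{\sigma,L}P\ge4$ on a set of measure at least $c$. The Fej\'er kernels
\[
\varphi_j(x)=\Big|\frac1L\sum_{k=0}^{L-1}e\big(k(x-j/L)\big)\Big|^2
\]
have spectra in $(-L,L)$ and satisfy $\sum_j\varphi_j=1$ and $\varphi_j\ge4/\pi^2$ on $\Delta_j$. Put
\[
Q_j(x)=\omega_j\varphi_j(x)\,e(3jL^2x)\,P(2Lx),\qquad\omega_j\in\{\pm1,\pm i\}.
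\]
Then $\sum_j|Q_j(x)|=|P(2Lx)|$, which gives the first estimate.

The term of $P$ with frequency $k$ produces a piece of $Q_j$ with spectrum in $3jL^2+2Lk+(-L,L)$. These intervals are pairwise disjoint and lie in $(L,L^4]$. Order the terms of $Q_j$ piece by piece, according to $\sigma$. The map $x\mapsto2Lx$ wraps $\Delta_j$ exactly twice around $\ZT$. So on a subset of $\Delta_j$ of measure at least $c|\Delta_j|$, some partial sum of $Q_j$ has modulus at least $16/\pi^2>\sqrt2$. For one of the four choices of $\omega_j$ we therefore have $Q_j^*\ge1$ on at least a quarter of this subset. Let $F$ be the union of the sets so obtained.
\end{proof}

Apply the lemma with $L=L_r=2^{8^r}$, $r\ge1$, and denote the resulting objects by $\Delta_{r,j}$, $Q_{r,j}$ and $F_r$. The ranges $(L_r,L_r^4]$ are pairwise disjoint, and
\begin{equation}\label{g}
g_r=\sum_j|Q_{r,j}|\qquad\text{satisfies}\qquad\|g_r\|_2^2\lesssim8^{-r}.
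\end{equation}

\begin{lemma}\label{ae}
If $b_r\ge0$ and $\sum b_r=\infty$, then $\sum b_r\ZI_{F_r}=\infty$ almost everywhere.
\end{lemma}

\begin{proof}
The inequality $\liminf_r|G\cap F_r|\ge\delta|G|$ holds when $G$ is a finite union of intervals, and hence, by approximation, for every measurable $G$. So the series has infinite integral over each set of positive measure, and cannot be bounded on such a set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Since $w(L_r^4)=o(8^r)$, there is an infinite set $R$ with $\sum_{r\in R}8^{-r}w(L_r^4)<\infty$. For $r\in R$, let $\sigma$ permute the integers of $(L_r,L_r^4]$ by listing the frequencies of $Q_{r,1},Q_{r,2},\dots$ in their order, and then the unused ones. Let $\sigma$ fix all other integers. Write $\sum_{r\in R}\sum_jQ_{r,j}$ in the form $\sum c_ke(\sigma(k)x)$. By \eqref{g}, condition \eqref{weyl} holds.

By Lemma \ref{ae}, almost every $x$ lies in $F_r$ for infinitely many $r\in R$. For each such $r$, a run of consecutive terms from the $r$th range has a sum with real part at least $1$. Thus the series diverges at $x$.
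\end{proof}

\section{Proof of Corollary \ref{C2}}

We use the scheme of \cite[Section 10]{Kar}, in which each new polynomial is inserted at a place where the earlier partial sums are large.

Put $u_r=8^r/w(L_r^4)$. The sum of $1/(kw(k))$ over $L_r^4<k\le L_{r+1}^4$ is $\lesssim u_r$, so $\sum u_r=\infty$. Let $v_r=\min(1,u_r)$ and $b_r=v_r/(1+v_1+\dots+v_r)$. Then $0<b_r\le1$, and by the Abel--Dini theorem
\[
\sum b_r=\infty,\qquad\sum b_r^2/u_r<\infty .
\]
In view of \eqref{g}, the coefficients of the trigonometric series $\sum_rb_r\sum_jQ_{r,j}$ satisfy \eqref{weyl}. It remains to rearrange this series.

Fix $p\ge0$ and set
\[
W_p=0,\qquad W_r=W_{r-1}+b_r\sum_jQ_{r,j},\quad r>p .
\]
We order these polynomials inductively. For each $j$, choose a partial sum $S_j$ of $W_{r-1}$ whose real part at $j/L_r$ equals $W_{r-1}^*(j/L_r)$. Insert the terms of $b_rQ_{r,j}$ right after $S_j$, in their own order and as one unbroken string. Strings sent to the same place follow one another in any order.

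The polynomial $W_{r-1}$ has degree at most $L_r^{1/2}$, and $\|W_{r-1}\|_2\lesssim1$ by \eqref{g}. By the Cauchy--Schwarz inequality, all its partial sums have derivative $O(L_r^{3/4})$. Hence, with an absolute constant $C$,
\[
\Re S_j\ge W_{r-1}^*-CL_r^{-1/4}\quad\text{on }\Delta_{r,j}.
\]
A partial sum of $W_r$ that stops at the start of the $j$th string, or at any term of it, consists of $S_j$, a partial sum of $b_rQ_{r,j}$, and some complete polynomials $b_rQ_{r,i}$. The latter contribute at most $g_r$ in modulus. Since $Q_{r,j}^*\ge\ZI_{F_r}$ on $\Delta_{r,j}$, we conclude that
\[
W_r^*\ge W_{r-1}^*+b_r\ZI_{F_r}-g_r-CL_r^{-1/4}\quad\text{on }\ZT .
\]
By \eqref{g}, $\sum g_r<\infty$ almost everywhere. Lemma \ref{ae} now shows that $W_r^*\to\infty$ almost everywhere. So there is $q>p$ such that $W_q^*\ge1$ outside a set of measure $2^{-p}$.

Start with $p=0$, repeat the construction with $q$ in place of $p$, and continue. Write the resulting ordered polynomials one after another, placing the terms with zero coefficient anywhere. This is a rearrangement of our series. By the Borel--Cantelli lemma, at almost every $x$ all but finitely many of these polynomials have a partial sum of modulus at least $1$. The rearranged series diverges at every such $x$. \qed

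\end{document}
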